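\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\e{\varepsilon}
\def\ii{{\tt i}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\Pl{{\rm Pl}}
\def\Ai{{\rm Ai}}

\begin{document}

\title{Coloured Airy ensembles at the edge of LLT measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the edge scaling limit of the Plancherel growth process attached to the LLT polynomials of rank $n$, allowing the parameter $q\in(0,1]$ to depend on the size $\theta$ of the system. In the window $1-q\asymp\theta^{-1/3}$ the limit is a new one-parameter family of stationary processes, which deforms $n$ independent Airy line ensembles. Its finite-dimensional densities are series of Airy-type integrals of rational functions.

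For fixed $q<1$ the limit splits into a single Airy line ensemble and an independent colouring of its lines, constant in time. The law of this colouring is a marginal of the measure on interlacing triangles that Aggarwal, Borodin and Wheeler obtained from LLT measures with finitely many particles.

The proofs rest on an inclusion--exclusion formula in the $q$-deformed Fock space, and on a Pauli exclusion bound for its wedge operators that is uniform in $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

The first rows of a large Plancherel random partition fluctuate like the largest eigenvalues of a GUE matrix. This was proved for the first row by Baik--Deift--Johansson \cite{BDJ}, and for the remaining ones in \cite{BOO,Joh,Ok00}. When the partition is allowed to grow, its rows converge to the Airy line ensemble \cite{PS,BO,CH}, which is one of the central objects of the KPZ universality class.

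The LLT polynomials of Lascoux--Leclerc--Thibon \cite{LLT} are $q$-deformations of products of $n$ Schur polynomials. Their Cauchy identity \cite{Lam} produces probability measures on configurations of particles of $n$ colours. At $q=1$ the colours are independent, and one sees $n$ independent copies of the usual edge limit, as in Borodin's work on coloured permutations \cite{Bor}. For $q\neq1$ the colours interact, and the determinantal methods of the Schur case no longer apply.

Aggarwal--Borodin--Wheeler \cite{ABW} analysed these measures in a regime where the number of particles stays finite. Their limit consists of $n$ GUE corners processes and an independent random colouring of $n$ interlacing triangles. The combinatorics of those colourings was developed further in \cite{GG,BP}. With a growing number of particles, LLT measures appear in the coupled tilings of the Aztec diamond of Corteel--Gitlin--Keating \cite{CGK}, who found the arctic curves for $q=0$ and $q=\infty$. Keating--Nicoletti \cite{KN} predicted that the fluctuations near the arctic curve should be a one-parameter deformation of $n$ independent Airy processes.

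In this paper we construct such a deformation, and prove that it governs the edge of the LLT Plancherel process. The picture has three parts.

First, the deformation lives in a critical window. If $\theta$ is the linear size of the system, it appears when $1-q$ is of order $\theta^{-1/3}$. At one end of the window the colours become independent.

Second, beyond the window, and in particular for every fixed $q<1$, the $n$ families of lines merge into one Airy line ensemble. Each line keeps its colour for all times, and the colours are independent of the positions. The separation into a continuous and a discrete part found in \cite{ABW} thus persists on the KPZ scale.

Third, the discrete part is the same in both regimes. The colours of the Airy lines are distributed as the colours of the last triangle in \cite{ABW}.

We work with the Fock space of Kashiwara--Miwa--Stern \cite{KMS}, in the spirit of Okounkov's treatment of Schur measures \cite{Ok01}. Two ideas are borrowed from the theory of integrable quantum fields. One is the Fock representation of a Zamolodchikov--Faddeev algebra \cite{LM}. The other is the expansion of local observables in the generators of that algebra, which underlies the quantum Gelfand--Levitan method \cite{CTW}. The rational functions that we meet are relatives of the vertex operator correlation functions of \cite{KMS,Koy}, but we derive what we need about them directly.

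Our results concern the right edge for $q\leq1$, and the convergence is that of finite-dimensional distributions. The estimates require the two specializations in the Cauchy identity to agree up to scaling. They do not cover the Aztec diamond itself, for which the prediction of \cite{KN} was made.

\subsection{Coloured configurations and Plancherel growth}

Fix $n\geq2$ and $q\in(0,1]$, and write $v=\sqrt q$ and $[n]_q=1+q+\dots+q^{n-1}$. A {\it configuration} is a set $\lambda=\{\lambda_1>\lambda_2>\cdots\}\subset\Z$ that contains all sufficiently negative integers. Its elements are called {\it particles}. A particle $x=a+n\ell$, with $a\in\{1,\dots,n\}$, has {\it colour} $a$ and {\it site} $\ell$. We put $\Delta=\{0,-1,-2,\dots\}$.

A {\it ribbon move} replaces a particle $x\in\lambda$ by $x+n\notin\lambda$; in the language of Young diagrams, it adds an $n$-ribbon. Its {\it spin} is the number of particles strictly between $x$ and $x+n$. The Plancherel specialization of a skew LLT polynomial is
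\[
\G_{\mu/\lambda}(\Pl_s)=\sum_{m\geq0}\frac{s^m}{m!}\sum v^{\text{total spin}},
\]
where the inner sum is over sequences of $m$ ribbon moves leading from $\lambda$ to $\mu$.

For $\theta>0$, the {\it LLT Plancherel process} $\lambda(s)$, $s\geq0$, is defined as follows. For $0=s_0<s_1<\dots<s_M$ and $\lambda^0=\Delta$,
\begin{equation}\label{process}
\PP\big(\lambda(s_r)=\lambda^r,\ 1\leq r\leq M\big)
=e^{-[n]_q\theta s_M}\prod_{r=1}^M\G_{\lambda^r/\lambda^{r-1}}(\Pl_{s_r-s_{r-1}})\cdot\G_{\lambda^M/\Delta}(\Pl_\theta).
\end{equation}
The skew Cauchy identity shows that these are consistent probability measures. This is the Markov chain of \cite{ABW}, with their specialization $1^p$ replaced by $\Pl_s$; the powers of $q$ in their kernel are absorbed by our use of spin. For $n=1$ it is the usual Poissonized Plancherel growth.

\subsection{Asymptotics at the edge}

Put $\e=\theta^{-1/3}$. For $\tau\in\R$, let $\ell_j(\tau)$ and $w_j(\tau)$ be the site and the colour of the $j$-th rightmost particle of $\lambda(\theta e^{2\e\tau})$, and set
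\begin{equation}\label{scaling}
\xi_j(\tau)=\e\big(\ell_j(\tau)-2\theta e^{\e\tau}\big).
\end{equation}
We let $q$ depend on $\theta$, and assume that as $\theta\to\infty$
\begin{equation}\label{regime}
q\to q_0\in(0,1],\qquad \e^{-1}\log(1/q)\to c\in[0,\infty].
\end{equation}
Note that $q_0=1$ unless $c=\infty$. By the Airy line ensemble we mean its stationary version, which is the limit of \eqref{scaling} for $n=1$ \cite{PS,BO}. The following is our main result.

\begin{thm}\label{thm:main}
In the regime \eqref{regime}, the process $(\xi_j(\tau),w_j(\tau))_{j\geq1,\,\tau\in\R}$ converges in finite-dimensional distributions to a process that is stationary in $\tau$. The limit depends only on $n$ and $(c,q_0)$, is continuous in $(c,q_0)$, and has the densities \eqref{density}. It has the following properties.
\begin{enumerate}
\item[{\bf(a)}] If $c=0$, it is the superposition of $n$ independent Airy line ensembles, one of each colour.
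\item[{\bf(b)}] If $c=\infty$, then $(\xi_j(\tau))$ is a single Airy line ensemble. The colours $w_j(\tau)=w_j$ do not depend on $\tau$, and the sequence $(w_1,w_2,\dots)$ is independent of $(\xi_j(\tau))$. We denote its law by $\mathsf P_{q_0}$.
\item[{\bf(c)}] If $c<\infty$, then as $s\to\infty$
\begin{equation}\label{tail}
\PP(\xi_1(0)>s)=\int_s^\infty\!\!\int_0^\infty\Ai(\xi+y)^2\big(1+(n-1)e^{-ncy}\big)\,dy\,d\xi+O\big(e^{-\frac83s^{3/2}}\big).
\end{equation}
Different values of $c$ give different laws of $\xi_1(0)$.
\end{enumerate}
\end{thm}

At a fixed time the same limit arises from a larger class of LLT measures. Let
\[
H(z)=e^{\gamma z}\prod_i\frac{1+\beta_iz}{1-\alpha_iz}\not\equiv1,
\]
with $\gamma\geq0$ and finitely many $\alpha_i,\beta_i\in[0,1)$, and put $\kappa_j=(z\partial_z)^j\log H(z)|_{z=1}$. Let $\rho_N$ be the specialization of symmetric functions under which $\sum_kh_kz^k\mapsto H(z)^N$. For instance, $\rho_N$ may consist of $N$ variables equal to $\alpha$.

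\begin{thm}\label{thm:univ}
Sample $\lambda$ with probability proportional to $\G_{\lambda/\Delta}(\rho_N)^2$, and put $\e=(\kappa_3N)^{-1/3}$. Let $\ell_j$ and $w_j$ be the site and the colour of $\lambda_j$. If \eqref{regime} holds as $N\to\infty$, then $(\e(\ell_j-2\kappa_1N),w_j)_{j\geq1}$ converges in distribution to the $\tau=0$ marginal of the limit in Theorem \ref{thm:main}.
\end{thm}

\subsection{Distribution on colour sequences}

We recall the part of \cite[Corollaries 1.5 and 1.7]{ABW} that we need. Fix $q\in(0,1)$ and $m\geq1$, and sample $\lambda$ with probability proportional to $\G_{\lambda/\Delta}(1^m)\G_{\lambda/\Delta}(\Pl_\theta)$. As $\theta\to\infty$, the first $nm$ particles form $n$ groups of $m$, at sites $q^j\theta+O(\theta^{1/2})$ for $0\leq j<n$. Their colours, read from left to right, converge to a random sequence $c^{[m]}\in\{1,\dots,n\}^{nm}$ with an explicit law $\PP_{\rm col}$.

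\begin{thm}\label{thm:colour}
For $q\in(0,1)$ and any colours $a_1,\dots,a_m$,
\[
\mathsf P_q(w_1=a_1,\dots,w_m=a_m)=\PP_{\rm col}\big(c^{[m]}_{nm+1-j}=a_j,\ 1\leq j\leq m\big).
\]
\end{thm}

For example, the top Airy line has colour $a$ with probability $q^{n-a}/[n]_q$.

\section{Fermionic operators}\label{sec:ops}

Section \ref{ssec:fock} recalls the Fock space. In Sections \ref{ssec:R}--\ref{ssec:comm} we find the commutation relations between the wedge operators and their adjoints, and in Section \ref{ssec:expand} we express the events of interest through these operators. Sections \ref{sec:ops} and \ref{sec:corr} also apply for $n=1$, when the operators are free fermions.

\subsection{Fock space}\label{ssec:fock}

Let $u_x$, $x\in\Z$, be the standard basis of $\ell^2(\Z)$. We identify $\ell^2(\Z)$ with $\mathbb C^n$-valued functions on the unit circle via $u_{a+n\ell}=z^\ell e_a$, so that two-fold tensors are functions of $(z_1,z_2)$. The wedge algebra of \cite{KMS}, whose parameter is our $-v$, is the quotient of the tensor algebra on the $u_x$ by the relations
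\begin{equation}\label{wedge}
g\cdot e_a\otimes e_a,\qquad g\cdot(e_a\otimes e_b-v\,e_b\otimes e_a),\qquad g\cdot(z_2\,e_b\otimes e_a-vz_1\,e_a\otimes e_b)\qquad(a<b),
\end{equation}
where $g$ is any symmetric Laurent polynomial. We quote three facts: the first two from \cite{KMS}, and the third from \cite{LLT,Lam}.
\begin{enumerate}
\item[(F1)] The wedges $u_{x_1}\wedge\dots\wedge u_{x_k}$ with $x_1>\dots>x_k$ form a basis. Any other wedge is a $\Z[v]$-linear combination of basis wedges that have the same sum of sites, and whose indices lie between its own smallest and largest index.
\item[(F2)] The semi-infinite wedges $\lambda=u_{\lambda_1}\wedge u_{\lambda_2}\wedge\cdots$ form a basis of a space $\F$, on which $\psi_x=u_x\wedge\,\cdot\,$ acts. There are operators $B_k$ on $\F$, for $k\neq0$, such that $B_k\Delta=0$ for $k>0$ and
\[
[B_k,B_l]=k\,[n]_{q^{|k|}}\,\delta_{k+l,0},\qquad[B_k,\psi_x]=\psi_{x-nk}.
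\]
\item[(F3)] Declare the configurations to be orthonormal. Then $B_k^*=B_{-k}$, and the matrix element of $\exp(\sum_{k\geq1}p_kB_{-k}/k)$ from $\lambda$ to $\mu$ is $\G_{\mu/\lambda}$, evaluated at the power sums $p_k$.
\end{enumerate}
We write $B=B_{-1}$, so that $\G_{\mu/\lambda}(\Pl_s)=\langle\mu,e^{sB}\lambda\rangle$.

Let $D$ be the diagonal operator that sums $|\ell|$ over all particles at sites $\ell\geq0$ and all vacancies at sites $\ell<0$. Then $D\geq0$, $D\Delta=0$, and the eigenspaces of $D$ are finite-dimensional. By (F1), $\psi_{a+n\ell}$ raises $D$ by $\ell$, so its adjoint also acts on $\F$.

Let $\N_K$ count the particles in $[K,\infty)$. For $x\geq K$, (F1) shows that $\psi_x$ only affects these particles, and raises $\N_K$ by one. In particular $\psi_x^*\lambda=0$ when $x>\lambda_1$.

Define the {\it fields}
\[
\psi_a(z)=\sum_{\ell\in\Z}\psi_{a+n\ell}\,z^\ell,\qquad\psi_a^*(z)=\sum_{\ell\in\Z}\psi^*_{a+n\ell}\,z^{-\ell}.
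\]
We say that they have {\it type} $\sigma=+1$ and $\sigma=-1$, respectively. A field $\phi$ of type $\sigma$ satisfies
\begin{equation}\label{cov}
r^D\phi(z)r^{-D}=\phi(rz),\qquad[B_k,\phi(z)]=\sigma z^k\phi(z),
\end{equation}
and $\phi(z)\Delta$ contains only nonnegative powers of $z$.

\subsection{$R$-matrix}\label{ssec:R}

Let $P$ be the orthogonal projection of $\mathbb C^n\otimes\mathbb C^n$ onto the span of the vectors $v\,e_a\otimes e_b+e_b\otimes e_a$ with $a<b$. Put
\[
R(t)=1-\frac{(1+q)(1-t)}{1-qt}\,P.
\]
Thus $R(t)$ fixes $e_a\otimes e_a$, while for $a\neq b$
\begin{equation}\label{R}
-R(t)\,e_a\otimes e_b=\frac{v(1-t)\,e_b\otimes e_a-(1-q)\,t^{\mathbf 1_{a>b}}\,e_a\otimes e_b}{1-qt}.
\end{equation}
This is the trigonometric $R$-matrix, with deformation parameter $-v$, and it satisfies the Yang--Baxter equation in braid form \cite{Jim}. Its eigenvalues are $1$ and $(t-q)/(1-qt)$. Hence it is unitary for $|t|=1$, and $R(t)R(1/t)=1$. It follows that
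\[
(Sh)(z_1,z_2)=-R(z_2/z_1)\,h(z_2,z_1)
\]
defines a unitary involution of $\ell^2(\Z)^{\otimes2}$ obeying the braid relation.

The operator $S$ equals $-1$ on the vectors \eqref{wedge}. This is clear for the first two, which are killed by $P$. The third has a symmetric component in $\ker P$, and its component in the image of $P$ is $z_2-qz_1$ times a symmetric function.

Expanding \eqref{R} in powers of $t$, we also see that $S(u_x\otimes u_y)$ is a linear combination of the vectors $u_{y-j}\otimes u_{x+j}$ with $j\geq0$.

\subsection{Commutation relations}\label{ssec:comm}

Write $\psi(f)=\sum_xf_x\psi_x$ and $\delta(t)=\sum_{j\in\Z}t^j$. Let $M(t)$ be the $n\times n$ matrix with entries
\[
M_{aa}=1,\qquad M_{ab}=\frac{(1-q)\,t^{\mathbf 1_{b<a}}}{1-qt}\quad(b\neq a).
\]

\begin{prop}\label{prop:comm}
The following hold on $\F$.

{\bf(a)} Regarding the products $\psi_a(z)\psi_b(w)$ as the components of a vector in $\mathbb C^n\otimes\mathbb C^n$,
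\begin{equation}\label{same}
(z-qw)\,\psi(z)\psi(w)=-\big[(z-qw)R(w/z)\big]\,\psi(w)\psi(z).
\end{equation}

{\bf(b)} With $t=w/z$, and all coefficients expanded in powers of $t$,
\begin{align}
\psi_a^*(w)\psi_b(z)&=\frac{v(1-t)}{1-qt}\,\psi_b(z)\psi_a^*(w)\qquad(a\neq b),\label{cross1}\\
\psi_a^*(w)\psi_a(z)&=\delta(t)-\sum_{b=1}^nM_{ab}(t)\,\psi_b(z)\psi_b^*(w).\label{cross2}
\end{align}

{\bf(c)} If $f_1,\dots,f_L$ are orthonormal and finitely supported in $[K,\infty)$, then $\sum_i\psi(f_i)\psi(f_i)^*\leq\N_K$.
\end{prop}

\begin{proof}
Let $S_i$ act as $S$ in the factors $i,i+1$ of $\ell^2(\Z)^{\otimes k}$. These operators generate a unitary representation of the symmetric group. Let $Z_k$ be the space of invariants, and ${\rm Sym}$ the projection onto it. Following \cite{LM}, define $\Psi_x:Z_k\to Z_{k+1}$ by
\[
\Psi_x\Phi=\sqrt{k+1}\;{\rm Sym}(u_x\otimes\Phi).
\]
Its adjoint is $\sqrt{k+1}$ times the contraction of the first factor with $u_x$.

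Three properties follow. First, $\sum h_{xy}\Psi_x\Psi_y$ does not change when $h$ is replaced by $Sh$. Second, Bessel's inequality gives $\sum_i\Psi(f_i)\Psi(f_i)^*\leq k$ on $Z_k$. Third, the coset decomposition
\[
(k+1)\,{\rm Sym}(u_y\otimes\Phi)=(1+S_1+S_2S_1+\dots+S_k\cdots S_1)(u_y\otimes\Phi)
\]
gives, after contracting with $u_x$,
\begin{equation}\label{ZF}
\Psi_x^*\Psi_y=\delta_{xy}+\sum_{j\geq0}\big\langle u_x\otimes u_{y+j},\,S(u_y\otimes u_{x+j})\big\rangle\,\Psi_{y+j}\Psi^*_{x+j}.
\end{equation}

Let $y_1>\dots>y_k$, and let $\Omega=1\in Z_0$. By \eqref{ZF} and induction on $k$, the vector $\Psi_x^*\Psi_{y_1}\cdots\Psi_{y_k}\Omega$ vanishes if $x>y_1$, and equals $\Psi_{y_2}\cdots\Psi_{y_k}\Omega$ if $x=y_1$. The decreasing monomials $\Psi_{y_1}\cdots\Psi_{y_k}\Omega$ are therefore orthonormal. By the first property the $\Psi_x$ satisfy the relations \eqref{wedge}. So the map $u_{x_1}\wedge\dots\wedge u_{x_k}\mapsto\Psi_{x_1}\cdots\Psi_{x_k}\Omega$ is a well-defined isometry.

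Let $\Lambda_K$ be the span of the finite wedges with all indices at least $K$. For $x\geq K$, its image is invariant under $\Psi_x$, and by \eqref{ZF} also under $\Psi_x^*$. Cutting configurations at $K$ exhibits $\F$ as a tensor product with first factor $\Lambda_K$. On that factor, $\psi_x$ and $\psi_x^*$ thus act as $\Psi_x$ and $\Psi_x^*$.

Since $K$ is arbitrary, the three properties transfer to $\F$. The first, applied to $h=(z_2-qz_1)f$ with $f$ a Laurent polynomial, gives (a). The second gives (c). The third gives (b), on reading the coefficients from \eqref{R}.
\end{proof}

For $x\equiv y \pmod n$, relation \eqref{cross2} reads
\[
\psi_x^*\psi_y=\delta_{xy}-\psi_y\psi_x^*-(1-q)\sum_{j>0,\ n\nmid j}q^{\lfloor j/n\rfloor}\,\psi_{y+j}\psi^*_{x+j}.
\]
Let $f$ be supported on a single colour, and let $f^j$ be its translate by $j$ to the right. Then
\begin{equation}\label{pauli0}
\psi(f)^*\psi(f)=\|f\|^2-\psi(f)\psi(f)^*-(1-q)\sum_{j>0,\ n\nmid j}q^{\lfloor j/n\rfloor}\,\psi(f^j)\psi(f^j)^*.
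\end{equation}
Since $q\leq1$, every subtracted term is nonnegative. We obtain the {\it Pauli bound}
\begin{equation}\label{pauli}
\|\psi(f)\|\leq\|f\|.
\end{equation}

We shall also need to invert $M(t)$. Let $T$ be the matrix whose only nonzero entries are $T_{a,a+1}=1$ for $a<n$ and $T_{n,1}=t$. Then $T^n=t$, and
\begin{equation}\label{Minv}
M(t)=\frac{1-t}{1-qt}\cdot\frac{1-qT}{1-T},\qquad
M(t)^{-1}=\frac{(1-qt)(1-T)(1+qT+\dots+q^{n-1}T^{n-1})}{(1-t)(1-q^nt)}.
\end{equation}

\subsection{Expansion formula}\label{ssec:expand}

Let $\Pi_K$ be the projection onto the span of the configurations with $\lambda_1<K$.

\begin{prop}\label{prop:expand}
For $x_1>\dots>x_k$, the projection onto the span of the configurations with $\lambda_i=x_i$ for all $i\leq k$ is $\psi_{x_1}\cdots\psi_{x_k}\Pi_{x_k}\psi^*_{x_k}\cdots\psi^*_{x_1}$. Moreover,
\begin{equation}\label{IE}
\Pi_K=\sum_{m\geq0}(-1)^m\sum_{K\leq y_1\leq\dots\leq y_m}\psi_{y_1}\cdots\psi_{y_m}\psi^*_{y_m}\cdots\psi^*_{y_1},
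\end{equation}
where only finitely many terms act nontrivially on any given configuration.
\end{prop}

\begin{proof}
The operator $\psi_{x_1}\cdots\psi_{x_k}\Pi_{x_k}$ sends $\lambda$ to $\{x_1,\dots,x_k\}\cup\lambda$ if $\lambda_1<x_k$, and to zero otherwise. This proves the first claim. Its case $k=1$ gives $\Pi_K=1-\sum_{y\geq K}\psi_y\Pi_y\psi_y^*$. Iterating this identity yields \eqref{IE}. The iteration terminates on each configuration, because every $\psi_y^*$ lowers $\N_K$.
\end{proof}

\section{Correlation functions}\label{sec:corr}

A {\it word} is a sequence $\phi_1,\dots,\phi_L$ of fields, with $L=2k$ and with $k$ fields of each type. Let $\sigma_i$ be the type of $\phi_i$. This section studies the series
\[
G(z)=\langle\Delta,\phi_1(z_1)\cdots\phi_L(z_L)\Delta\rangle.
\]
We bound it in Section \ref{ssec:bounds} and show that it is rational in Section \ref{ssec:rational}. Its behaviour when the variables come together is found in Sections \ref{ssec:coincide}--\ref{ssec:degen}.

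For $n=1$, the boson--fermion correspondence shows that $G$ equals
\[
G^0(z)=\prod_{i:\,\sigma_i=-1}z_i\ \prod_{i<j}(z_i-z_j)^{\sigma_i\sigma_j}.
\]

\subsection{Bounds}\label{ssec:bounds}

By \eqref{cov} and $D\geq0$, the series $G$ is a power series in the ratios $z_{i+1}/z_i$. By \eqref{pauli}, its coefficients are bounded by $1$. It therefore converges in the {\it radial domain} $|z_1|>\dots>|z_L|$.

Write $\phi[f]=\oint\phi(z)f(z)\frac{dz}{2\pi\ii z}$. Let $\|f\|_r$ be the $L^2$ norm of $f$ on the circle $|z|=r$, with respect to the uniform probability measure.

\begin{lem}\label{lem:bound}
The following hold for all $q\in(0,1]$.

{\bf(a)} If $r_1\geq\dots\geq r_L$, and $f_i$ is holomorphic near $|z|=r_i$, then
\[
|\langle\Delta,\phi_1[f_1]\cdots\phi_L[f_L]\Delta\rangle|\leq\prod_i\|f_i\|_{r_i}.
\]

{\bf(b)} For $z$ in the radial domain, let $d_i$ be the minimum of $1$ and the distance from $\log|z_i|$ to the other $\log|z_j|$. Then $|G(z)|\leq\prod_iCd_i^{-1/2}$, for an absolute constant $C$.
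\end{lem}

\begin{proof}
By \eqref{cov} we have $\phi_i[f_i]=r_i^D\,\phi_i[f_i(r_i\,\cdot)]\,r_i^{-D}$. By \eqref{pauli}, the middle factor has norm at most $\|f_i\|_{r_i}$. The operators $(r_{i+1}/r_i)^D$ are contractions, and $D\Delta=0$. This proves (a).

For (b), write $\phi_i(z_i)=\phi_i[f_i^+]+\phi_i[f_i^-]$, where
\[
f_i^+(\zeta)=\sum_{j\geq0}(z_i/\zeta)^j,\qquad f_i^-(\zeta)=\sum_{j<0}(z_i/\zeta)^j.
\]
On the circles of radii $|z_i|e^{\pm d_i/3}$ these functions have norm $O(d_i^{-1/2})$. Now apply (a) to each of the $2^L$ resulting terms.
\end{proof}

\subsection{Rationality}\label{ssec:rational}

For $i<j$, put
\[
p_{ij}=\begin{cases}z_i-qz_j,&\sigma_i=\sigma_j,\\ z_j-qz_i,&(\sigma_i,\sigma_j)=(-1,+1),\\ z_i-q^nz_j,&(\sigma_i,\sigma_j)=(+1,-1).\end{cases}
\]

\begin{prop}\label{prop:rat}
For each word there is a Laurent polynomial $A$ in $z_1,\dots,z_L,v$ such that
\begin{equation}\label{Q}
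G=G^0\cdot Q,\qquad Q(z;q)=\frac{A(z;v)}{\prod_{i<j}p_{ij}}.
\end{equation}
Relations \eqref{same}--\eqref{cross2}, with $\delta(t)$ omitted, give identities between these rational functions.
\end{prop}

\begin{proof}
Let $p'_{ij}=p_{ij}$ if $\sigma_i=\sigma_j$, and $p'_{ij}=(z_i-z_j)^2p_{ij}$ otherwise. Then $p'_{ij}\,\phi_i(z_i)\phi_j(z_j)$ is a linear combination of products of two fields in the opposite order, with coefficients that are Laurent polynomials in $z_i,z_j,v$. For equal types this is \eqref{same} or its adjoint. For opposite types it follows from \eqref{cross1}, \eqref{cross2}, \eqref{Minv} and $(1-t)\delta(t)=0$.

In the series $G\cdot\prod_{i<j}p'_{ij}$ we may therefore move any field to the right until it meets $\Delta$. This bounds the exponent of each $z_i$ from below, independently of $q$. Since the series is homogeneous, it is a Laurent polynomial in $z$. By (F1) its coefficients are polynomials in $v$. So $G$ is rational. Clearing denominators in \eqref{same}--\eqref{cross2} then proves the last claim.

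It remains to check that, for $q<1$, the function $G$ vanishes on $z_i=z_j$ when $\sigma_i=\sigma_j$, and has at most a simple pole there when $\sigma_i\neq\sigma_j$. We may assume that $j=i+1$, because the relations that move $\phi_i$ next to $\phi_j$ have coefficients that are regular at generic points of this diagonal. For equal types, \eqref{same} and $R(1)=1$ give $G=-G$ on the diagonal. For opposite types, Lemma \ref{lem:bound}(b) gives $G=O(1/d)$ when $z_{i+1}=e^{-d}z_i$ and the other variables are fixed.
\end{proof}

\begin{ex}
We have $\langle\Delta,\psi_a^*(w)\psi_a(z)\Delta\rangle=w/(w-z)$ for all $n$ and $q$. By \eqref{cross2}, the functions $Q$ of the words $\psi_a(z)\psi_a^*(w)$ form the vector $M(w/z)^{-1}(1,\dots,1)^{\rm T}$. Using \eqref{Minv}, we find
\begin{equation}\label{Q1}
Q=q^{n-a}\,\frac{z-qw}{z-q^nw}.
\end{equation}
\end{ex}

\subsection{Coinciding points}\label{ssec:coincide}

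For $q<1$, the function $Q$ is regular at $z=(1,\dots,1)$. We denote its value there by $\chi_q(\phi_1\cdots\phi_L)$, and give the empty word the value $1$.

\begin{prop}\label{prop:cuntz}
For any sequences of fields $X$ and $Y$ such that $XY$ is a word,
\begin{equation}\label{cuntz}
\chi_q(X\psi_a^*\psi_bY)=\delta_{ab}\,\chi_q(XY),\qquad\sum_{b=1}^n\chi_q(X\psi_b\psi_b^*Y)=\chi_q(XY).
\end{equation}
\end{prop}

\begin{proof}
The function $G^0$ changes sign when two adjacent fields are exchanged. The coefficient in \eqref{cross1} vanishes at $t=1$, and all entries of $M(1)$ equal $1$. Hence
\[
\chi_q(X\psi_a^*\psi_bY)=\delta_{ab}\sum_{b'}\chi_q(X\psi_{b'}\psi_{b'}^*Y).
\]
Now consider $G$ for the word $X\psi_a^*(w)\psi_a(z)Y$ as a function of $w$, with the other variables fixed in the radial domain. By \eqref{cross2}, its Laurent expansions just outside and just inside the circle $|w|=|z|$ differ by $\delta(w/z)$ times the correlation function of $XY$. The latter is thus the residue of $G\,dw/w$ at $w=z$. The same is true of $G^0$. So setting $w=z$ in $Q$ gives the function $Q$ of the word $XY$, and both identities follow.
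\end{proof}

\subsection{Degenerations}\label{ssec:degen}

Write $z_i=e^{U_i}$ and $q=e^{-\eta}$. The numerator and denominator in \eqref{Q} are entire functions of $(U,\eta)$. The lowest Taylor term of the denominator at the origin is a product $p_0(U,\eta)$ of $\binom L2$ linear forms, each equal to $\pm(U_i-U_j)+\eta$ or to $U_i-U_j+n\eta$.

Fix real $U_1>\dots>U_L$ and $\eta>0$, and replace $(U,\eta)$ by $(\e U,\e\eta)$. As $\e\to0$, Lemma \ref{lem:bound}(b) gives $G=O(\e^{-k})$. On the other hand $|G^0|\asymp\e^{-k}$, because $\sum_{i<j}\sigma_i\sigma_j=-k$. So $Q$ stays bounded on an open set of rays. Consequently $A$ vanishes to order at least $\binom L2$ at the origin. Let $A_0(U,\eta)$ be its Taylor term of that degree, and define
\begin{equation}\label{Qlim}
\mathcal Q(U)=\begin{cases}A_0(U,c)/p_0(U,c),&c<\infty,\\ \chi_{q_0},&c=\infty,\end{cases}
\qquad\text{where}\quad\chi_1:=\frac{A_0(0,1)}{p_0(0,1)}=\lim_{q\to1}\chi_q.
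\end{equation}

\begin{prop}\label{prop:degen}
In the regime \eqref{regime} we have $Q(e^{\e U};q)\to\mathcal Q(U)$. For $c<\infty$ this holds whenever $p_0(U,c)\neq0$, and for $c=\infty$ it holds for all $U$.
\end{prop}

\begin{proof}
If $q_0<1$, this is the continuity of $Q$. If $q_0=1$, divide the numerator and denominator by $\e^{\binom L2}$ when $c<\infty$, or by $\eta^{\binom L2}$ when $c=\infty$, and use their Taylor expansions.
\end{proof}

Each $\mathcal Q$ can be computed in finitely many steps, since the proof of Proposition \ref{prop:rat} bounds the exponents occurring in $A$. For $c<\infty$, formula \eqref{Q1} gives
\begin{equation}\label{Q1lim}
\mathcal Q=\frac{U_1-U_2+c}{U_1-U_2+nc}.
\end{equation}

\begin{rmk}
For $0<c<\infty$, the matrix $R(e^{-\e U})$ converges to Yang's matrix $1-\frac{2U}{U+c}P$. This is the scattering matrix of fermions with repulsive delta interaction \cite{Yang}. It suggests viewing our limit as the ground state of that gas in a linear potential. We neither prove nor use this interpretation.
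\end{rmk}

\section{Asymptotics}\label{sec:asymp}

Section \ref{ssec:integral} writes the joint law of the rightmost particles as a series of contour integrals. We pass to the limit in Section \ref{ssec:limit}, and show in Section \ref{ssec:tight} that no mass escapes. Theorems \ref{thm:main} and \ref{thm:univ} are proved in Sections \ref{ssec:complete} and \ref{ssec:univ}.

\subsection{Integral formula}\label{ssec:integral}

Fix $\tau_1<\dots<\tau_M$ and $k\geq1$, and put $s_r=\theta e^{2\e\tau_r}$. Let $\mathcal E$ be the event that, for each $r$, the first $k$ particles of $\lambda(s_r)$ are $x^r_1>\dots>x^r_k$. Let $O_r$ be the corresponding projections from Proposition \ref{prop:expand}. By \eqref{process},
\begin{equation}\label{PE}
\PP(\mathcal E)=e^{-[n]_q\theta s_M}\big\langle\Delta,\,e^{\theta B^*}O_M\,e^{(s_M-s_{M-1})B}\,O_{M-1}\cdots O_1\,e^{s_1B}\Delta\big\rangle.
\end{equation}

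We insert \eqref{IE} into each $O_r$. To see that the resulting series converges absolutely, consider the subspace $D=d$. There $\N_K=O(\sqrt d\,)$, and only indices $y_i=O(d)$ contribute. So \eqref{IE} has at most $\exp O(\sqrt d\log d)$ nonzero terms, each of which is a contraction preserving $D$. Since $[B^*,B]=[n]_q$, the norm of $B$ on this subspace is at most $\sqrt{[n]_q(d+1)}$. Hence the terms in which $D$ reaches the final value $d$ contribute $O(C^d/\sqrt{d!}\,)$ in total, with $C$ independent of $d$.

In each term we move the exponentials of $B$ to the left and $e^{\theta B^*}$ to the right, where they fix $\Delta$. This cancels the prefactor in \eqref{PE}. By \eqref{cov}, it multiplies a field of type $\sigma$ belonging to $O_r$ by $e^{\sigma(\theta z-s_r/z)}$. These manipulations are identities of power series in $\theta,s_1,\dots,s_M$, both sides of which are entire.

Consider an operator of type $\sigma$ at time $\tau$ and site $\ell=2\theta e^{\e\tau}+\xi/\e$. In its contour integral we substitute $z=e^{\e(\tau+u)}$. Then $\big(e^{\theta z-s/z}z^{-\ell}\big)^\sigma$ becomes $\big(e^{-\e\tau\ell}f(u)\big)^\sigma$, where
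\begin{equation}\label{f}
f(u)=\exp\big(2\theta e^{\e\tau}(\sinh\e u-\e u)-\xi u\big).
\end{equation}
The factors $e^{\mp\e\tau\ell}$ cancel between $\psi_x$ and $\psi_x^*$. We arrive at
\begin{equation}\label{series}
\PP(\mathcal E)=\sum_{m_1,\dots,m_M\geq0}(-1)^{m_1+\dots+m_M}\sum_{x^r_k\leq x^r_{k+1}\leq\dots\leq x^r_{k+m_r}}W,
\qquad
W=\int G(e^{\e U})\prod_if_i(u_i)^{\sigma_i}\frac{\e\,du_i}{2\pi\ii}.
\end{equation}
The word in $G$ is the concatenation, for $r=M,\dots,1$, of the blocks
\begin{equation}\label{block}
\psi_{a^r_1}\cdots\psi_{a^r_{k+m_r}}\psi^*_{a^r_{k+m_r}}\cdots\psi^*_{a^r_1},
\end{equation}
where $a^r_j$ is the colour of $x^r_j$. The $i$-th field has its own time $\tau(i)$ and rescaled site $\xi(i)$, which enter $f_i$, and we put $U_i=\tau(i)+u_i$. The contours are vertical segments with $|\Im u_i|\leq\pi/\e$. We choose them so that
\begin{equation}\label{contours}
\sigma_i\Re u_i>0,\qquad\Re U_1>\Re U_2>\cdots.
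\end{equation}
This is possible because the times decrease from block to block, and within a block the fields of type $+1$ come first.

\subsection{Limiting densities}\label{ssec:limit}

For a word of length $L$ with times and real positions attached as above, define
\begin{equation}\label{rho}
\varrho=\int\mathcal Q(U)\prod_{i<j}(U_i-U_j)^{\sigma_i\sigma_j}\prod_ie^{\sigma_i(u_i^3/3-\xi(i)u_i)}\frac{du_i}{2\pi\ii}.
\end{equation}
The integral is over upward vertical lines satisfying \eqref{contours}. Fix $\delta>0$ smaller than half of every gap $\tau_{r+1}-\tau_r$.

\begin{lem}\label{lem:W}
For all small $\e$, all $q\in(0,1]$ and all such words,
\begin{equation}\label{Wbound}
|W|\leq\prod_{i=1}^LC\e^{1/2}e^{-\delta\xi(i)},
\end{equation}
where $C$ depends only on $\delta$ and the times. In the regime \eqref{regime}, if the word is fixed and the positions $\xi(i)$ converge, then $\e^{-L/2}W\to\varrho$.
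\end{lem}

\begin{proof}
Let $u=\sigma b+\ii y$, with $b>0$ fixed and $|y|\leq\pi/\e$. Using $\theta\e^3=1$ and $1-\cos\varphi\geq2\varphi^2/\pi^2$, we obtain for small $\e$
\begin{equation}\label{gauss}
|f(u)^\sigma|=\exp\big(2\theta e^{\e\tau}(\sinh\e b\,\cos\e y-\e b)-b\xi\big)\leq Ce^{-by^2/3-b\xi}.
\end{equation}
Take $b=\delta$ for every field. The radii $e^{\e\Re U_i}$ are then weakly decreasing, and by \eqref{gauss} the $L^2$ norm of $f_i^{\sigma_i}$ on its circle is at most $C\e^{1/2}e^{-\delta\xi(i)}$. Lemma \ref{lem:bound}(a) gives \eqref{Wbound}.

For the limit, use fixed lines satisfying \eqref{contours}. By Lemma \ref{lem:bound}(b), the function $\e^{L/2}G(e^{\e U})$ is uniformly bounded on them. By Proposition \ref{prop:degen}, it converges almost everywhere to $\mathcal Q(U)\prod_{i<j}(U_i-U_j)^{\sigma_i\sigma_j}$. Also $f(u)\to e^{u^3/3-\xi u}$. Dominated convergence, with \eqref{gauss}, completes the proof.
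\end{proof}

For colours $a^r_j$ and reals $\xi^r_1>\dots>\xi^r_k$, where $r\leq M$ and $j\leq k$, define
\begin{equation}\label{density}
\mathsf p(\xi,a)=\sum_{m_1,\dots,m_M\geq0}(-1)^{m_1+\dots+m_M}\sum_{a^r_j,\ j>k}\ \int_{\xi^r_k<\xi^r_{k+1}<\dots<\xi^r_{k+m_r}}\varrho\ \prod_r\prod_{j>k}d\xi^r_j.
\end{equation}
Here the word in $\varrho$ consists of the blocks \eqref{block}, and both fields labelled $(r,j)$ have time $\tau_r$ and position $\xi^r_j$.

\begin{prop}\label{prop:local}
The series \eqref{density} converges absolutely. In the regime \eqref{regime}, if the particles $x^r_j$ have colours $a^r_j$ and their rescaled sites converge to $\xi^r_j$, then $\e^{-Mk}\PP(\mathcal E)\to\mathsf p(\xi,a)$. Moreover, whenever all rescaled sites $\xi^r_j$ are at least $-s$ and $\e$ is small,
\begin{equation}\label{dom}
\e^{-Mk}\PP(\mathcal E)\leq C(s)\prod_{r,j}e^{-2\delta\xi^r_j}.
\end{equation}
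\end{prop}

\begin{proof}
In \eqref{Wbound}, each particle of \eqref{series} contributes a factor $C^2\e e^{-2\delta\xi}$. The $m=m_r$ additional particles of block $r$ are summed in weakly increasing order, starting from a rescaled site at least $-s$. Their total contribution is at most
\[
(C'\e)^m\sum_{0\leq j_1\leq\dots\leq j_m}e^{-2\delta\e(j_1+\dots+j_m)/n}
=\prod_{j=1}^m\frac{C'\e}{1-e^{-2\delta\e j/n}}
\leq\prod_{j=1}^mC''\max(1/j,\e),
\]
where $C'$ and $C''$ depend on $s$. For $\e<1/(2C'')$ the right side is dominated by a summable sequence that does not depend on $\e$. This proves \eqref{dom}, and allows us to take the limit termwise in $m_1,\dots,m_M$.

For fixed $m_1,\dots,m_M$, the inner sum in \eqref{series} is a Riemann sum. It converges to the corresponding term of \eqref{density} by Lemma \ref{lem:W} and dominated convergence. Terms in which two particles of one block share a site are negligible, so the additional colours range freely in the limit.
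\end{proof}

\subsection{Tightness}\label{ssec:tight}

\begin{prop}\label{prop:tight}
For each $j$ and $\tau$, we have $\lim_{s\to\infty}\limsup_{\theta\to\infty}\PP(\xi_j(\tau)<-s)=0$, uniformly in $q\in(0,1]$.
\end{prop}

\begin{proof}
The law of $\lambda(s)$ depends only on the product $s\theta$, so we may take $\tau=0$. Then $\lambda$ has probability $\langle\lambda,X\rangle^2$, where $X=e^{\theta B}\Delta/\|e^{\theta B}\Delta\|$.

Let $f_1,\dots,f_{nj}$ be orthonormal, and finitely supported on the integers of colour $1$ in $[K,\infty)$. The operator $E=\sum_i\psi(f_i)^*\psi(f_i)$ is nonnegative and commutes with $\N_K$. The coefficients of the subtracted terms in \eqref{pauli0} sum to at most $n$. So Proposition \ref{prop:comm}(c) gives $E\geq nj-n\N_K$, and therefore
\begin{equation}\label{markov}
\PP(\N_K<j)\leq\langle X,EX\rangle.
\end{equation}

By the computation of Section \ref{ssec:integral}, the right side involves only the function $\langle\Delta,\psi_1^*(w)\psi_1(z)\Delta\rangle=w/(w-z)$, which does not depend on $n$ or $q$. It therefore has the same value as for free fermions, namely $\sum_i(1-\langle f_i,Jf_i\rangle)$. Here $J$ is the correlation kernel of the case $n=1$. By Lemma \ref{lem:W} for $n=1$, the kernel $\e^{-1}J$ converges locally uniformly, in the rescaled sites, to the Airy kernel $K_{\Ai}$.

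The Airy kernel defines a projection of infinite rank on $L^2(\R)$. Given $\gamma>0$, we can thus choose orthonormal, continuous, compactly supported functions $\varphi_1,\dots,\varphi_{nj}$ with $\sum_i(1-\langle\varphi_i,K_{\Ai}\varphi_i\rangle)<\gamma$. Choose $s$ so that their supports lie in $(-s,\infty)$, and let $K$ correspond to the rescaled site $-s$. Let the $f_i$ be obtained by sampling $\e^{1/2}\varphi_i$ at the rescaled sites and orthonormalizing. Then \eqref{markov} gives $\limsup\PP(\xi_j(0)<-s)\leq\gamma$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{ssec:complete}

By Proposition \ref{prop:local}, the law of $(\xi_j(\tau_r),w_j(\tau_r))_{j\leq k,\,r\leq M}$, restricted to the event that all $\xi_j(\tau_r)\geq-s$, converges to the measure with density $\mathsf p$ on that set. By Proposition \ref{prop:tight}, the remaining mass is small when $s$ is large. Hence $\mathsf p$ is a probability density, and the convergence follows.

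The limit is stationary because $\mathcal Q$ depends only on the differences $U_i-U_j$. Its continuity in $(c,q_0)$ follows by a diagonal argument, since we have proved convergence along every sequence satisfying \eqref{regime}.

{\bf(a)} For $c=0$ we may compute the limit along $q\equiv1$. In that case \eqref{process} is a product of $n$ Plancherel growth processes, one for each colour.

{\bf(b)} For $c=\infty$, the function $\mathcal Q$ is the constant $\chi_{q_0}$. It satisfies \eqref{cuntz}, also for $q_0=1$ by \eqref{Qlim}. We sum over the additional colours in \eqref{density}, starting from the middle of each block. By the second identity in \eqref{cuntz}, this deletes the additional fields. By the first identity, the remaining word has value zero unless the colours $(a^r_1,\dots,a^r_k)$ are the same for all $r$. If they all equal $(a_1,\dots,a_k)$, its value is
\begin{equation}\label{Pq}
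\chi_{q_0}(\psi_{a_1}\cdots\psi_{a_k}\psi^*_{a_k}\cdots\psi^*_{a_1}).
\end{equation}
This factor does not depend on the $m_r$. What multiplies it is the series \eqref{density} with one colour and $\mathcal Q=1$. That series is the limiting density for $n=1$, which is the density of the Airy line ensemble. This proves (b), and identifies \eqref{Pq} with $\mathsf P_{q_0}(w_1=a_1,\dots,w_k=a_k)$.

{\bf(c)} We apply the same analysis to the projection $1-\Pi_K$, using \eqref{IE} directly. By \eqref{Q1lim}, the integrand of the term $m=1$ contains
\[
\sum_{a=1}^n\frac{\mathcal Q}{U_1-U_2}=\frac1{U_1-U_2}+\frac{n-1}{U_1-U_2+nc}=\int_0^\infty e^{-(U_1-U_2)y}\big(1+(n-1)e^{-ncy}\big)\,dy.
\]
This gives the main term of \eqref{tail}.

As there is only one time, we may take $\delta=\sqrt s$ when applying Lemma \ref{lem:bound}(a). In the limit, each particle then contributes at most
\[
\int_\R\big|e^{(\delta+\ii y)^3/3-\xi(\delta+\ii y)}\big|^2\frac{dy}{2\pi}=\frac{e^{2\delta^3/3-2\delta\xi}}{\sqrt{8\pi\delta}}.
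\]
For $s\geq1$, the $m$-th term is therefore at most $(ne^{-\frac43s^{3/2}})^m/m!$ in absolute value. This proves \eqref{tail}.

For two different values of $c$, the main terms differ by at least $e^{-(\frac43+o(1))s^{3/2}}$, as one sees by restricting to $\xi\in[s,s+1]$ and $y\in[1,2]$. This exceeds the error term, so the two laws are different. \qed

\subsection{Other specializations}\label{ssec:univ}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
By (F3), $\lambda$ has probability $\langle\lambda,X\rangle^2$, where $X$ is the normalization of the vector $\exp(\sum_kp_k(\rho_N)B_{-k}/k)\Delta$. The components of $X$ decay exponentially in $D$, which again justifies inserting \eqref{IE}. By \eqref{cov}, formula \eqref{series} holds with $M=1$, $\tau_1=0$ and
\[
f(u)=\left(\frac{H(e^{\e u})}{H(e^{-\e u})}\right)^Ne^{-2\kappa_1N\e u-\xi u}.
\]
Since $N\kappa_3\e^3=1$, Taylor expansion gives $f(u)\to e^{u^3/3-\xi u}$.

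Put $V(\varphi)=2\Re\big(zH'(z)/H(z)\big)$ at $z=e^{\ii\varphi}$, so that $V(0)=2\kappa_1$. Each nontrivial factor of $H$ contributes to $V$ an even function that decreases on $[0,\pi]$ and has a nondegenerate maximum at $0$. Hence $\kappa_3=-V''(0)/2>0$, and $V(0)-V(\varphi)\geq c_1\varphi^2$ on $[-\pi,\pi]$ for some $c_1>0$.

The function $\log|H(z)/H(1/z)|$ is odd in $\log|z|$. For $u=\sigma b+\ii y$ we therefore have
\[
\log|f(u)^\sigma|=N\e b\,\big(V(\e y)-V(0)\big)-b\xi+O(1)\leq-c_1by^2/\kappa_3-b\xi+O(1).
\]
This replaces \eqref{gauss}. Sections \ref{ssec:limit}--\ref{ssec:complete} used no other properties of $f$, so the same limit results.
\end{proof}

\section{Distribution on colour sequences}\label{sec:colour}

In this section we prove Theorem \ref{thm:colour}. We apply the expansion \eqref{IE} in the regime of \cite{ABW}, and find that the constants \eqref{Pq} appear there as well.

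Fix $q<1$ and $m$, and now put $\e=\theta^{-1/2}$. The measure of \cite{ABW} gives $\lambda$ the probability
\[
e^{-m[n]_q\theta}\,\langle\Delta,e^{\theta B^*}\lambda\rangle\,\langle\lambda,\Gamma^m\Delta\rangle,\qquad\Gamma=\exp\Big(\sum_{k\geq1}B_{-k}/k\Big).
\]
The match between their vertex model and ribbon tableaux is \cite[Theorem 9.3.2]{ABW21}.

Fix $s>0$. Let $\mathcal E_s$ be the event that exactly $m$ particles have sites at least $\theta-s\theta^{1/2}$, and that their colours, read from the right, are $a_1,\dots,a_m$. Let $\pi_s(\theta)$ be the probability of the corresponding event for $n=1$. We claim that
\begin{equation}\label{claim}
\PP(\mathcal E_s)=\mathsf P_q(w_1=a_1,\dots,w_m=a_m)\cdot\pi_s(\theta)+o(1)\qquad(\theta\to\infty).
\end{equation}
Granting this, let $\theta\to\infty$ and then $s\to\infty$. By \cite[Corollary 1.5]{ABW}, the left side tends to the probability $\PP_{\rm col}$ in Theorem \ref{thm:colour}, while $\pi_s(\theta)$ tends to $1$. So the theorem follows from \eqref{claim}.

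\begin{proof}[Proof of \eqref{claim}]
Let $K$ be the smallest integer whose site is at least $\theta-s\theta^{1/2}$. The event $\mathcal E_s$ corresponds to the projection
\[
\sum\psi_{x_1}\cdots\psi_{x_m}\Pi_K\psi^*_{x_m}\cdots\psi^*_{x_1},
\]
summed over $x_1>\dots>x_m\geq K$ of the given colours. We expand $\Pi_K$ by \eqref{IE}. The configurations in $\Gamma^m\Delta$ have at most $nm$ positive particles, so only words with $k\leq nm$ fields of each type occur.

As in Section \ref{ssec:integral}, the term with particles at sites $\ell_1,\dots,\ell_k$ equals
\begin{equation}\label{Wcol}
\oint G(z_1,\dots,z_k,w_k,\dots,w_1)\prod_{i=1}^ke^{\theta(z_i-w_i)}\Big(\frac{1-1/z_i}{1-1/w_i}\Big)^m\Big(\frac{w_i}{z_i}\Big)^{\ell_i}\frac{dz_i}{2\pi\ii z_i}\frac{dw_i}{2\pi\ii w_i}.
\end{equation}
We take $|z_i|=e^{2\e}$ and $|w_i|=e^{\e}$. By Proposition \ref{prop:rat}, the poles of $G$ away from the coordinate hyperplanes lie on $z_i=qz_j$ for $i<j$, on $w_j=qw_i$ for $i<j$, and on $z_i=w_j$ and $z_i=q^nw_j$.

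Shrink the contours of $w_1,w_2,\dots$ to the origin, in this order. There is no pole at the origin, because the $\ell_i$ are large. So each $w_i$ leaves residues only at points $q^j$ with $0\leq j<k$. Write $\ell_i=\theta+\xi_i/\e$, with $\xi_i\geq-s$. We have $|e^{\theta z_i}z_i^{-\ell_i}|\leq Ce^{\theta-2\xi_i}$. At $w_i=q^j$ with $j\geq1$,
\[
|e^{-\theta w_i}w_i^{\ell_i}|\leq e^{-\theta}\exp\big(-\theta(q^j-1-j\log q)+O(\theta^{1/2})\big),
\]
and $q^j-1-j\log q>0$. All other factors in the residues are polynomially bounded in $\theta$ and the $\ell_i$. Hence the residues with some $w_i\neq1$ are exponentially small, even after summation over the $\ell_i$.

What remains is \eqref{Wcol} with each $w_i$ running over the small circle $|\log w_i|=\e$. Put $z_i=e^{\e u_i}$ and $w_i=e^{\e u_i'}$, and write $G=G^0Q$. On these contours $Q$ is bounded, and it converges pointwise to the constant $\chi_q$. Also $G^0=O(\e^{-k})$, since it is a Cauchy determinant up to sign and a bounded factor. The remaining factors are bounded by $C\prod_i(1+|u_i|)^me^{-(\Im u_i)^2/3-\xi_i}$, and the differentials supply $\e^{2k}$. So the integrals, summed over the $\ell_i$, converge absolutely and uniformly in $\theta$, and terms with coinciding sites contribute $O(\e)$.

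We may therefore replace $Q$ by $\chi_q$ at the cost of an error $o(1)$. Summing over the colours of the particles from \eqref{IE}, by means of \eqref{cuntz}, leaves the factor \eqref{Pq} with $k=m$. What multiplies it is the same expansion with $Q=1$ and one colour, which equals $\pi_s(\theta)+o(1)$.
\end{proof}

\end{document}
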